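# Estimating Direct Effects under Unknown Global Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine how precisely one experiment can estimate the average direct effect of a treatment when any unit may strongly affect any other, through an unknown network. The only restriction is that each outcome is monotone in the treatments of others. The answer depends on how much the number of treated units varies. No estimator is consistent under complete randomization, and the optimal error under Bernoulli randomization is of order $n^{-1/4}$. Drawing the number treated from a wide range restores the $n^{-1/2}$ rate and gives finite-sample confidence intervals of minimax length, up to constants. The estimator is the difference in means. Matching bounds also cover non-monotone spillovers.

## 1 Introduction

Many experiments take place in a single connected population. A vaccine can stop an outbreak, a subsidy can start a cascade of adoption, and a promotion can draw customers from every rival. A basic target in such settings is the direct effect: how a unit's outcome responds to its own treatment, holding the other treatments fixed. Existing guarantees for estimating it require interference to be sparse, to decay with distance, or to operate smoothly through an average. An epidemic or a coordination game near its tipping point can violate all three conditions. Whether the direct effect can be learned there, and at what rate, has remained open.

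This paper answers the question for bounded outcomes that are monotone in the treatments of others. The network is unknown and may be complete, and one treatment may change every outcome. I show that the optimal estimation error is of order $b^{-1/2}$, where $b$ is the width of the range over which the *number* of treated units is randomized. The two standard designs are therefore poor choices. Complete randomization has $b=1$, and Bernoulli randomization has $b$ of order $\sqrt n$. If instead the number treated is uniform between $n/4$ and $3n/4$, the difference in means has mean squared error at most $14/n$.

This estimator resembles, and an extension in Section 3.4 uses, the recentered instruments of Borusyak, Caceres Bravo and Hull (2025), who follow Borusyak and Hull (2023). In their demand model, product characteristics are related to the error in an unknown way. They therefore subtract from each instrument its mean given the characteristics, which makes it orthogonal to every function of them. Here I let *the treatments of all other units* play the role of the characteristics. A treatment recentered in this way is orthogonal to every possible spillover. Its estimation errors can still be correlated across units, but only when two units are pivotal for each other. A monotone outcome can be pivotal only so often as treatment spreads through the population, so randomizing the extent of the spread makes these correlations small.

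I formalize this with a measure $V$ of how much outcomes move when treatment is rolled out in random order. Monotonicity implies $V\le1$. Over all designs and estimators, the smallest error that can be guaranteed with probability $1-\alpha$ is of order $\min\{1,\sqrt{V/(\alpha n)}\}$. Consistent estimation is thus possible exactly when $V=o(n)$.

The paper contributes to two literatures. The first studies direct effects under interference (Hudgens and Halloran 2008; Aronow and Samii 2017). The closest work is Sävje, Aronow and Hudgens (2021). They prove consistency without knowledge of the network, provided the average unit shares a source of interference with only $o(n)$ others. That condition fails once a single unit can affect everyone. Leung (2022) requires decay in a known network. Li and Wager (2022) and Munro, Kuang and Wager (2025) allow dense interference that acts smoothly through neighborhood shares or prices. Basse and Airoldi (2018) give impossibility results for unrestricted interference. Rosenbaum (2007) and Choi (2017, 2024) allow strong interference, with Choi (2017) also using monotonicity, but their targets do not isolate the direct effect. I am not aware of an earlier consistency result for the direct effect under monotonicity alone.

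The second literature studies design. Randomized saturation experiments vary treatment shares across many separate clusters to measure spillovers (Baird et al. 2018). I use one draw of the share in one population, for a different purpose. Eck, Morozova and Crawford (2022) show that fixing the number treated can distort estimates under contagion. Borusyak, Hull and Munro (2026) choose designs and recentered instruments for a specified spillover regression, and Park (2026) uses design-based moments to test exposure mappings. No exposure mapping is needed here.

Several tools come from elsewhere. The second-moment calculations resemble those for leave-one-out estimators (Rogers and Wagner 1978). Averaging pivotality over the treatment share is the idea behind the Margulis–Russo formula (see O'Donnell 2014). The lower bound adapts the random monotone formulas of Talagrand (1996).

Section 2 gives an example. Section 3 develops the approach, Section 4 shows that it is optimal, and Section 5 concludes. Proofs are in the appendix.

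## 2 Motivating Example: Herd Immunity with Random Vaccination

### 2.1 Setting and Conventional Designs

Suppose a person becomes infected exactly when fewer than $k$ *other* people are vaccinated. Her own vaccination is irrelevant, so the direct effect is zero.

A researcher vaccinates exactly $k$ people at random. Each vaccinated person then has $k-1$ vaccinated peers and is infected. Each unvaccinated person has $k$ and stays healthy. The data are identical to those from a population with no interference in which the vaccine causes the disease.

The problem is that a person's treatment can be deduced from everyone else's. Once it is recentered given the other treatments, no variation remains.

Independent coin flips remove this dependence. In the example they mislead only when exactly $k$ people are vaccinated, which has probability of order $n^{-1/2}$ at worst. But a population can contain many overlapping coalitions, each with its own tipping point. Section 4 uses such coalitions to produce errors of order $n^{-1/4}$ with constant probability.

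### 2.2 Proposed Design

Suppose the researcher first draws the number of vaccinations uniformly from $b$ consecutive values. The tipping point is then hit with probability at most $1/b$, wherever it lies.

The same reasoning covers any monotone outcome. Vaccinate the other people one at a time, in any order. A given person's infection status changes at most once, so a randomly chosen stopping point is unlikely to fall at the change. This holds however complicated the contact network is.

## 3 General Approach

### 3.1 Setting

There are $n\ge2$ units. The assignment $g\in\{0,1\}^n$ has treated set $T$, of size $N$. Unit $i$ has potential outcomes $y_i(d,S)\in[0,1]$, where $d$ is its own treatment and $S$ is the set of other treated units. The researcher observes $g$ and $Y_i=y_i(g_i,T\setminus\{i\})$.

**Assumption 1 (Exogenous assignment).** *The assignment is drawn from a known design, independently of the potential outcomes.*

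I maintain Assumption 1 and condition on the potential outcomes throughout. The target is
$$
\tau(g)=\frac1n\sum_i\big[y_i(1,T\setminus\{i\})-y_i(0,T\setminus\{i\})\big],
$$
the assignment-conditional average treatment effect of Sävje, Aronow and Hudgens (2021). It is the direct effect in the environment that the experiment produced.

Its expectation over assignments cannot generally be learned under global interference. For example, let $y_i(d,S)=d\cdot\mathbf 1[1\in S]$. Whenever unit 1 is untreated, the data look as if all potential outcomes were zero.

**Assumption 2 (Monotone spillovers).** *For each $i$ and $d$, the map $S\mapsto y_i(d,S)$ is either nondecreasing or nonincreasing.*

The direction may be unknown and may differ across units. Own effects are unrestricted. The assumption covers contagion along fixed transmission links that vaccination can only remove, threshold cascades, and the extremal equilibria of games in which actions and treatments are complements (Milgrom and Roberts 1990).

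The results use only a weaker condition. Order the units other than $i$ uniformly at random, and let $S_s$ contain the first $s$ of them. Define the *rollout variation*
$$
\mathcal V(y)=\max_{d\in\{0,1\}}\ \frac1n\sum_i \mathbb E\sum_{s=1}^{n-1}\big(y_i(d,S_s)-y_i(d,S_{s-1})\big)^2 .
$$
Under Assumption 2, $\mathcal V(y)\le1$. Without it, $\mathcal V(y)$ is at most the average number of units that can affect a given unit, and so at most $n-1$.

### 3.2 Recentered Instruments

Let $e_i=\Pr(g_i=1\mid g_{-i})$, and abbreviate $y_i^d=y_i(d,T\setminus\{i\})$. Both depend only on $g_{-i}$.

**Lemma 1.** *An instrument is orthogonal to every function of $g_{-i}$ if and only if it equals $c(g_{-i})(g_i-e_i)$ almost surely, for some function $c$. If $0<e_i<1$, the choice*
$$
z_i=\frac{g_i-e_i}{e_i(1-e_i)}
$$
*satisfies*
$$
z_iY_i=(y_i^1-y_i^0)+z_iv_i,\qquad v_i=(1-e_i)y_i^1+e_iy_i^0. \tag{1}
$$

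Thus $n^{-1}\sum_i z_iY_i$ equals $\tau(g)$ plus an average of errors that each have mean zero, whatever the spillovers.

Now consider a *saturation design*: draw $N$ with probabilities $q_k=\Pr(N=k)$, and then draw $T$ uniformly among sets of size $N$. If $s$ other units are treated,
$$
\frac{e_i}{1-e_i}=\frac{q_{s+1}}{q_s}\cdot\frac{s+1}{n-s}.
$$
Where $q$ is flat, $z_i$ equals $(n+1)/N$ for treated units and $-(n+1)/(n-N)$ for the others. Up to the factor $(n+1)/n$, the recentered estimator is then the difference in means,
$$
\hat\tau=\frac1N\sum_{i\in T}Y_i-\frac1{n-N}\sum_{i\notin T}Y_i .
$$
The next result also accounts for values of $N$ at which $q$ is not flat.

### 3.3 Estimation and Inference

**Proposition 1.** *Consider a saturation design with $q$ unimodal and supported on $\{1,\dots,n-1\}$. Let $Q=\max_kq_k$. If $\mathcal V(y)\le V$, then*
$$
\mathbb E\big[(\hat\tau-\tau(g))^2\big]\le R:=2(V+1)Q+\mathbb E\Big[\frac1N+\frac1{n-N}\Big].
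$$
*Hence $\hat\tau\pm\sqrt{R/\alpha}$ covers $\tau(g)$ with probability at least $1-\alpha$.*

Under Assumption 2 one can set $V=1$, so the interval can be computed from the design alone.

If $N$ is uniform on $b$ consecutive integers in $[n/4,3n/4]$, then
$$
R\le \frac{2(V+1)}{b}+\frac{16}{3n}. \tag{2}
$$
Using the whole range and $V=1$ gives $R\le14/n$ for $n\ge13$. For Bernoulli$(1/2)$ assignment, discarding the two assignments with an empty arm, $Q$ is of order $n^{-1/2}$.

### 3.4 Extensions

**Spillovers with Unknown Signs.** Some units may help $i$ while others harm it. Say that spillovers have *fixed signs* if, for each $i$, $d$ and $j\ne i$, the difference $y_i(d,S\cup\{j\})-y_i(d,S)$ is either nonnegative for all $S$ or nonpositive for all $S$. The direct effect can still be learned, but more slowly.

**Proposition 2.** *Suppose spillovers have fixed signs. Under Bernoulli$(1/2)$ assignment, $n^{-1}\sum_iz_i(Y_i-\frac12)$ estimates $\tau(g)$ with mean squared error at most $(1+\sqrt n)/n$.*

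*Conversely, there is an absolute constant $c>0$ with the following property for all large $n$. For every design and estimator, some potential outcomes with fixed signs produce an error of at least $cn^{-1/4}$ with probability at least $1/5$.*

**Model-Based Instruments for Spillover Effects.** A researcher may have a working model which predicts that outcome $i$ responds to shock $k$ by $w_{ik}$. Borusyak, Caceres Bravo and Hull (2025) turn such predictions into shift-share instruments. Those instruments estimate a weighted sum of true responses even if the working model is wrong.

To state this, let $n$ outcomes $y_i(g)\in[0,1]$ depend on $K$ binary shocks. Write $\Delta_kf$ for the change in a function $f$ when $g_k$ is switched from 0 to 1. Draw $\theta$ uniformly from $[-h/2,h/2]$. Given $\theta$, draw the shocks independently with probabilities $p_k=p_k^0+\theta\in[\eta,1-\eta]$. Set
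$$
z_k=\frac{g_k-p_k}{p_k(1-p_k)},\qquad Z_i=\sum_kw_{ik}z_k .
$$

**Proposition 3.** *Suppose each $y_i$ is nondecreasing in all but at most $L$ shocks, or nonincreasing in all but at most $L$ shocks. For any fixed matrix $W=(w_{ik})$ with operator norm $\|W\|$,*
$$
\mathbb E\Big[\Big(\frac1n\sum_iZ_iY_i-\frac1n\sum_{i,k}w_{ik}\Delta_ky_i(g)\Big)^2\Big]\le\frac{\|W\|^2}{n}\Big(\frac1{\eta^2}+\frac{2L+1/h}{\eta}\Big).
$$

The case $W=I$ and $L=1$ gives direct effects with unit-specific treatment probabilities. Other choices give spillover effects along a hypothesized network, without excluding spillovers outside it.

## 4 Limits to Precision

The next result applies to every design, including stratified and clustered ones, and to every estimator.

**Proposition 4.** *There are absolute constants $c>0$ and $n_*$ such that the following holds for $n\ge n_*$ and $V\ge1$. Take any design, any estimator $\tilde\tau$, and any set $I\subseteq\{0,\dots,n\}$ of $b$ consecutive integers. Then some binary potential outcomes with $\mathcal V(y)\le V$ satisfy*
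$$
\Pr\Big(|\tilde\tau-\tau(g)|\ge c\min\{1,\sqrt{V/b}\}\Big)\ge\tfrac14\Pr(N\in I).
$$
*When $V=1$, these outcomes can be taken to be nondecreasing in all treatments.*

The construction for $V=1$ hides many coalitions in the population. A unit succeeds if all other members of one of its coalitions are treated. Own treatment has no effect, but a fully treated coalition makes a whole group of treated units succeed together. The number of such coalitions is of order $b$ and fluctuates by $\sqrt b$. These fluctuations mask a true direct effect of order $b^{-1/2}$.

Together, Propositions 1 and 4 solve the design problem. Let $\varepsilon_n(\alpha,V)$ be the infimum of the numbers $\varepsilon$ for which some design and estimator guarantee $\Pr(|\tilde\tau-\tau(g)|>\varepsilon)\le\alpha$ whenever $\mathcal V(y)\le V$.

**Proposition 5.** *For $n\ge n_*$, $V\ge1$ and $0<\alpha\le1/5$, up to absolute constants,*
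$$
\varepsilon_n(\alpha,V)\asymp\min\Big\{1,\sqrt{\frac{V}{\alpha n}}\Big\}.
$$
*The same formula holds with $V=1$ when the guarantee is required only under Assumption 2.*

The factor $\alpha^{-1/2}$ from Chebyshev's inequality is therefore unavoidable. Intervals that scale with normal quantiles cannot be valid uniformly over monotone outcomes and confidence levels.

Table I collects the rates. Its first two columns use Proposition 4 with $b=1$ and $b\asymp\sqrt n$.

**Table I: Order of the Optimal Estimation Error**

| Restriction on spillovers | Complete randomization | Bernoulli$(1/2)$ | Best design |
|---|---|---|---|
| Monotone | $1$ | $n^{-1/4}$ | $n^{-1/2}$ |
| Rollout variation at most $V$ | $1$ | $\min\{1,V^{1/2}n^{-1/4}\}$ | $\min\{1,V^{1/2}n^{-1/2}\}$ |
| Fixed signs | $1$ | $n^{-1/4}$ | $n^{-1/4}$ |
| None | $1$ | $1$ | $1$ |

*Notes.* Entries are minimax errors at a fixed, sufficiently high confidence level. An entry of 1 means that no estimator is uniformly consistent.

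## 5 Conclusion

Direct effects can be estimated at the parametric rate in a single population with strong, unknown, monotone interference. The experiment must leave each treatment random given all the others, and it must spread the number treated over a range proportional to the sample size.

The rates here are sharp, but the constants are not. The interval of Proposition 1 is considerably wider than a conventional one, and the constants in the lower bound are far from optimized. Sharp constants, and intervals that shrink when outcomes are rare, remain open.

## A Theoretical Appendix

### A.1 Proof of Lemma 1

An instrument $z$ is orthogonal to all functions of $g_{-i}$ exactly when $\mathbb E[z\mid g_{-i}]=0$. Given $g_{-i}$, this reads $e_iz(1)+(1-e_i)z(0)=0$. Its solutions agree almost surely with the multiples of $g_i-e_i$.

Both sides of (1) equal $y_i^1/e_i$ when $g_i=1$. Both equal $-y_i^0/(1-e_i)$ when $g_i=0$. ∎

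### A.2 Proof of Proposition 1

For $d\in\{0,1\}$, define the imbalance
$$
B_d=\frac1N\sum_{i\in T}y_i^d-\frac1{n-N}\sum_{i\notin T}y_i^d .
$$
Direct substitution gives
$$
\hat\tau-\tau(g)=\frac{n-N}{n}B_1+\frac Nn B_0 ,
$$
so $(\hat\tau-\tau(g))^2\le B_1^2+B_0^2$. It suffices to show that $\mathbb E B_d^2\le R/2$.

Fix $d$ and put $f_i(S)=y_i(d,S)-\frac12$. This centering leaves $B_d$ unchanged and gives $|f_i|\le\frac12$.

**Pairs of units.** Draw an ordered pair $(i,j)$ of distinct units uniformly. Then draw a uniform subset $S$ of size $s$ from the remaining $n-2$ units. Write $S+j$ for $S\cup\{j\}$. For $0\le s\le n-2$, let
$$
a_s=\mathbb E[f_i(S)f_j(S)],\quad
\beta_s=\mathbb E[f_i(S)f_j(S+i)],\quad
\gamma_s=\mathbb E[f_i(S+j)f_j(S+i)].
$$
Set $\gamma_{-1}=a_{n-1}=0$. All these numbers are at most $1/4$ in absolute value.

By symmetry in $(i,j)$ and the Cauchy–Schwarz inequality,
$$
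\begin{aligned}
\kappa_s:=\gamma_s-2\beta_s+a_s
&=\mathbb E\big[(f_i(S+j)-f_i(S))(f_j(S+i)-f_j(S))\big]\\
&\le\mathbb E\big[(f_i(S+j)-f_i(S))^2\big]=:\nu_s .
\end{aligned}
$$
Given $i$, the pair $(S,S+j)$ has the law of $(S_s,S_{s+1})$ in a random rollout. Hence $\sum_s\nu_s\le V$.

**Expanding the square.** Condition on $N=k$.

- Two distinct treated units have expected product $\gamma_{k-2}$.
- A treated and an untreated unit have expected product $\beta_{k-1}$.
- Two distinct untreated units have expected product $a_k$.

In the squared treated mean, the diagonal has weight $1/k$. Replacing its expectation, which is at most $1/4$, by $\gamma_{k-2}$ costs at most $1/(2k)$. The untreated mean is handled in the same way. Therefore
$$
\mathbb E[B_d^2\mid N=k]\le\gamma_{k-2}-2\beta_{k-1}+a_k+\frac1{2k}+\frac1{2(n-k)} .
$$

**Averaging over $N$.** Write
$$
\gamma_{k-2}-2\beta_{k-1}+a_k=\kappa_{k-1}+(\gamma_{k-2}-\gamma_{k-1})+(a_k-a_{k-1}).
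$$
Since $q_0=q_n=0$, the $q$-weighted sum of this expression over $k$ equals
$$
\sum_{s=0}^{n-2}q_{s+1}\kappa_s+\sum_{s=0}^{n-2}(q_{s+2}-q_{s+1})\gamma_s+\sum_{s=0}^{n-2}(q_s-q_{s+1})a_s .
$$
The first sum is at most $Q\sum_s\nu_s\le QV$. Unimodality gives $\sum_k|q_{k+1}-q_k|=2Q$, so each of the other two is at most $Q/2$.

Thus $\mathbb EB_d^2\le R/2$. Coverage follows from Markov's inequality applied to the squared error. ∎

### A.3 Proof of Proposition 4

I construct two priors on potential outcomes. They generate nearly the same data at every assignment with $N\in I$, but have different direct effects.

**Parameters.** Set
$$
r=\Big\lfloor\frac{V+1}2\Big\rfloor,\quad
\ell=\Big\lceil\frac{b+1}r\Big\rceil,\quad
j=\lceil\sqrt\ell\,\rceil,\quad
\mu=25j^2,\quad
\rho=\frac1{400j^2}.
$$
Note that $r\ge V/3$, $\rho\mu=1/16$ and $\rho\ell\le1/400$. A *$\rho$-set* is a random set that includes each unit independently with probability $\rho$.

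When $N\in I$, the number $u$ of untreated *other* units facing any unit lies in a fixed range of $b+1$ consecutive integers. Split this range into at most $r$ consecutive blocks of length at most $\ell$. Let $u_t$ be the smallest element of block $t$. Assign values of $u$ outside the range to the nearest block.

**The priors.** Independently for each block $t$, draw a Poisson number of independent $\rho$-sets, called coalitions, with mean $\mu(1-\rho)^{-u_t}$.

Given $i$ and $S$, take the block assigned to $u=n-1-|S|$. Let $C_i(S)=1$ if some coalition $A$ of that block satisfies $i\in A$ and $A\setminus\{i\}\subseteq S$. Otherwise let $C_i(S)=0$.

Let $D$ be the union of $j$ further independent $\rho$-sets. Define
$$
\text{Prior 0: } y_i(d,S)=C_i(S),\qquad
\text{Prior 1: } y_i(d,S)=\max\{C_i(S),\,d\cdot\mathbf 1[i\in D]\}.
$$

Along any rollout the block changes at most $r-1$ times. Within a block the outcome is binary and nondecreasing, so it changes at most once. Hence $\mathcal V(y)\le2r-1\le V$ under both priors. If $V=1$, there is one block and the outcomes are nondecreasing in all treatments.

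**The data are nearly the same.** Fix $g$ with $N\in I$, and let $n_0=n-N$.

Treated units use the block $t$ containing $n_0$. Such a unit has $C_i=1$ exactly when it belongs to a coalition of that block contained in $T$. By Poisson thinning, the number $J$ of these coalitions is Poisson with mean
$$
\mu_g=\mu(1-\rho)^{n_0-u_t}\in[16j^2,\mu].
$$
Given $J$, they are independent $\rho$-subsets of $T$.

Untreated units use the block $t'$ containing $n_0-1$. Such a unit has $C_i=1$ exactly when it is the only untreated member of a coalition of that block. These coalitions are independent of those contained in $T$. For a given unit, their expected number is
$$
\rho\mu(1-\rho)^{n_0-1-u_{t'}}\le\rho\mu .
$$
Thus every unit, treated or not, has $\Pr(C_i=1)\le1/16$.

The untreated outcomes have the same law under both priors and are independent of the treated outcomes. The successful treated units form a union of $J$ independent $\rho$-subsets of $T$ under Prior 0, and of $J+j$ such subsets under Prior 1. So the total variation distance between the two laws of $Y$ is at most $\mathrm{TV}(J,J+j)$.

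Since $\Pr(J+1=k)=(k/\mu_g)\Pr(J=k)$,
$$
\mathrm{TV}(J,J+j)\le j\,\mathrm{TV}(J,J+1)=\frac j2\,\mathbb E\Big|\frac J{\mu_g}-1\Big|\le\frac{j}{2\sqrt{\mu_g}}\le\frac18 .
$$

**The direct effects differ.** Under Prior 0, $\tau(g)=0$. Under Prior 1, $n\tau(g)$ counts the units in $D$ with $C_i=0$.

Each unit belongs to $D$ independently, with probability
$$
\pi=1-(1-\rho)^j\ge\frac{j\rho}2=\frac1{800j}.
$$
Since $j\le2\sqrt{n+2}$, we have $n\pi\ge128$ once $n$ exceeds an absolute constant $n_*$. Chebyshev's inequality then gives
$$
\Pr\big(|D|\le\tfrac34n\pi\big)\le\frac{16}{n\pi}\le\frac18 .
$$
The set $D$ is independent of the coalitions, so the expected number of its members with $C_i=1$ is at most $n\pi/16$. By Markov's inequality, this number reaches $n\pi/2$ with probability at most $1/8$.

With probability at least $3/4$, therefore, $\tau(g)\ge\pi/4\ge2\varepsilon$, where $\varepsilon=1/(6400j)$.

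**The error bound.** For this fixed $g$ and any possibly randomized estimator,
$$
\begin{aligned}
&\Pr\nolimits_0(|\tilde\tau-\tau(g)|\ge\varepsilon)+\Pr\nolimits_1(|\tilde\tau-\tau(g)|\ge\varepsilon)\\
&\qquad\ge\Pr\nolimits_0(|\tilde\tau|\ge\varepsilon)+\Pr\nolimits_1(|\tilde\tau|<\varepsilon)-\tfrac14\ \ge\ \tfrac58 .
\end{aligned}\tag{A1}
$$
Average over the design and over the two priors. Some realization of the potential outcomes then has error probability at least $\frac5{16}\Pr(N\in I)$.

Finally, $j\le2\sqrt\ell$ and $\ell\le1+6b/V\le7\max\{1,b/V\}$. Hence $\varepsilon\ge c\min\{1,\sqrt{V/b}\}$ for an absolute constant $c>0$. ∎

### A.4 Proof of Proposition 5

For the upper bound, apply (2) with the full range $[n/4,3n/4]$. This gives an error of order $\sqrt{V/(\alpha n)}$. The estimator $\tilde\tau=0$ always has error at most one.

For the lower bound, let $M=\lfloor1/(5\alpha)\rfloor$, so that $M\ge1/(10\alpha)$. Split $\{0,\dots,n\}$ into at most $M$ intervals, each of length at most
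$$
\Big\lceil\frac{n+1}M\Big\rceil\le21\max\{1,\alpha n\}.
$$
Under any design, one of them has probability at least $1/M\ge5\alpha$. Proposition 4 then gives an error of at least
$$
\frac{c}{\sqrt{21}}\min\Big\{1,\sqrt{\frac{V}{\alpha n}}\Big\}
$$
with probability greater than $\alpha$. For $V=1$, the outcomes used satisfy Assumption 2. ∎

### A.5 Proofs of Propositions 2 and 3

Both proofs use the following identity, a form of the discrete Skorokhod isometry (see Privault 2008).

**Lemma A1.** *Let the $g_k$ be independent Bernoulli$(p_k)$, and let $z_k=(g_k-p_k)/(p_k(1-p_k))$. If each $v_k$ is a function of $g_{-k}$, then*
$$
\begin{aligned}
\mathbb E\Big(\sum_kz_kv_k\Big)^2
&=\sum_k\frac{\mathbb Ev_k^2}{p_k(1-p_k)}+\sum_{k\ne l}\mathbb E[\Delta_lv_k\,\Delta_kv_l]\\
&\le\sum_k\frac{\mathbb Ev_k^2}{p_k(1-p_k)}+\sum_{k\ne l}\mathbb E(\Delta_lv_k)^2 .
\end{aligned}
$$

*Proof.* For any function $F$, we have $\mathbb E[z_kF]=\mathbb E[\Delta_kF]$. Applying this twice, for $k\ne l$, gives
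$$
\mathbb E[z_kz_lv_kv_l]=\mathbb E[\Delta_k\Delta_l(v_kv_l)]=\mathbb E[\Delta_lv_k\,\Delta_kv_l].
$$
The diagonal terms follow from the independence of $z_k$ and $v_k$. The inequality uses $xy\le(x^2+y^2)/2$. ∎

**Proof of Proposition 2: upper bound.** By (1), applied to $Y_i-\frac12$, the estimation error is $n^{-1}\sum_iz_iv_i$ with $v_i=(y_i^1+y_i^0-1)/2$. As $|v_i|\le\frac12$, the first sum in Lemma A1 is at most $n$.

Let $\sigma_j\in\{-1,1\}$ be the fixed sign of $\Delta_jy_i^d$. The $z_j$ are independent with variance 4, so
$$
\sum_{j\ne i}\mathbb E|\Delta_jy_i^d|=\mathbb E\Big[\big(y_i^d-\tfrac12\big)\sum_{j\ne i}\sigma_jz_j\Big]\le\sqrt{n-1}.
$$
Also $(\Delta_jv_i)^2\le(|\Delta_jy_i^1|+|\Delta_jy_i^0|)/2$. The second sum in Lemma A1 is therefore at most $n\sqrt n$. Dividing by $n^2$ gives the bound.

**Proof of Proposition 2: lower bound.** Take the two priors of Section A.3 with $V=1$ and $I=\{k:|k-n/2|\le\sqrt n\}$. Call their outcomes $y'$, and view them as functions of the full assignment.

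Draw $\omega$ uniformly from $\{0,1\}^n$, independently of everything else. Let $g'=g\oplus\omega$ be the coordinatewise sum modulo two. Define
$$
y_i(g)=\begin{cases}y_i'(g')&\text{if }\omega_i=0,\\ 1-y_i'(g')&\text{if }\omega_i=1.\end{cases}
$$
These outcomes have fixed signs. Their direct effect at $g$ equals that of $y'$ at $g'$.

Given $(g,\omega)$, observing $Y$ is equivalent to observing $y'(g')$. So (A1) applies whenever the number of ones in $g'$ lies in $I$. Whatever the design, $g'$ is uniform, and this event has probability at least $3/4$ by Chebyshev's inequality.

Some realization of $(y',\omega)$ therefore has error at least $\varepsilon$ with probability at least $\frac34\cdot\frac5{16}>\frac15$. Since $I$ has at most $2\sqrt n+1$ elements, $\varepsilon$ is at least a constant times $n^{-1/4}$. ∎

**Proof of Proposition 3.** Aggregate the outcomes to the shock level, as in Borusyak, Hull and Jaravel (2022), by setting $U_k=\sum_iw_{ik}y_i$. Then $\sum_iZ_iY_i=\sum_kz_kU_k$.

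Let $U_k^d$ denote $U_k$ with $g_k$ set to $d$. By the algebra of (1), $n$ times the estimation error equals $\sum_kz_kv_k$, where $v_k=(1-p_k)U_k^1+p_kU_k^0$.

Condition on $\theta$. Convexity and $p_k\in[\eta,1-\eta]$ give, for $l\ne k$,
$$
\frac{\mathbb E_\theta v_k^2}{p_k(1-p_k)}\le\frac{\mathbb E_\theta U_k^2}{\eta^2},\qquad
\mathbb E_\theta(\Delta_lv_k)^2\le\frac{\mathbb E_\theta(\Delta_lU_k)^2}{\eta}.
$$
Moreover,
$$
\sum_kU_k^2\le n\|W\|^2,\qquad \sum_k(\Delta_lU_k)^2\le\|W\|^2\sum_i(\Delta_ly_i)^2 .
$$
By Lemma A1, it remains to show that $\sum_l\mathbb E(\Delta_ly_i)^2\le2L+1/h$ for each $i$.

The mean of $y_i$ is multilinear in the $p_l$, so
$$
\frac{d}{d\theta}\mathbb E_\theta y_i=\sum_l\mathbb E_\theta\Delta_ly_i .
$$
Let $\sigma\in\{-1,1\}$ be the direction in which $y_i$ is monotone. For each non-exceptional shock, $(\Delta_ly_i)^2\le\sigma\Delta_ly_i$. For each of the at most $L$ exceptional shocks, $(\Delta_ly_i)^2\le\sigma\Delta_ly_i+2$. Thus
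$$
\sum_l\mathbb E_\theta(\Delta_ly_i)^2\le\sigma\frac{d}{d\theta}\mathbb E_\theta y_i+2L .
$$
Because $\mathbb E_\theta y_i\in[0,1]$, the derivative term averages to at most $1/h$ over $\theta$. ∎
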